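\documentclass{ws-procs9x6}
\begin{document}
\title{Weyl Cosmology with Dust: Creation Criterion and Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dust with the energy density $\varphi(B)n$, $B=A_\mu u^\mu$, is considered in the quadratic Weyl gravity. We show that particle creation is inevitable if and only if the coupling $\varphi$ is affine. Cosmologies with creation are then studied with full back reaction. We construct universes that are born empty. For wide classes of couplings and creation laws we prove that flat and open expanding universes, however far from equilibrium, tend to one steady state. Its Hubble rate is $\varphi(0)/(6\varphi_B(0))$, its density is constant, and the effective gravitational constant decays as $1/t$.
\end{abstract}

\keywords{Gravitation, Weyl geometry, particle creation, cosmology}

\bodymatter

\section{Introduction}

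We take the gravitational action to be conformal invariant and ask what happens to dust in such a universe. The setting is the Weyl geometry\cite{Weyl}, where the metric is accompanied by a vector $A_\mu$. V.~A.~Berezin and V.~I.~Dokuchaev\cite{BD1}, continuing earlier work\cite{BDES}, coupled the dust to this vector. They concluded that the particle number cannot be conserved, proposed a creation law quadratic in the curvature, and postponed the study of its consequences. Later they derived the cosmological equations with back reaction and examined the vacuum solutions\cite{BD2}, and then added density-dependent terms to the law\cite{BD3}. Their cosmological calculations use ``the special gauge'' $A_\mu=0$. To our knowledge, no solution in which dust is actually created has been obtained.

We keep the Weyl vector, because in this model $A_\mu=0$ turns out to be an extra condition and not a choice of gauge. This gives three results. The inevitability of creation extends to all space-times when the coupling is affine, and fails for every other coupling. An empty universe can begin to produce dust, but only at a critical point of the coupling. Finally, our main result is the late-time behavior of the solutions with creation, including those with large initial data.

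\section{Mathematical preliminaries. Action integral and self-consistency.}

We use the conventions of Ref.~\refcite{BD1}. The connection is torsion-free, $\nabla_\mu g_{\nu\lambda}=A_\mu g_{\nu\lambda}$, $F_{\mu\nu}=A_{\nu,\mu}-A_{\mu,\nu}$, and a semicolon denotes the metric covariant derivative. The conformal transformation of the geometry, the particle density $n$ and the four-velocity $u^\mu$ is
\begin{equation}
g_{\mu\nu}=\Omega^2\hat g_{\mu\nu},\quad A_\mu=\hat A_\mu+2\frac{\Omega_{,\mu}}{\Omega},\quad n=\frac{\hat n}{\Omega^3},\quad u^\mu=\frac{\hat u^\mu}{\Omega}.
\label{conf}
\end{equation}
The action\cite{BD1,BD2}, based on Ray's fluid action\cite{Ray} and Berezin's modification of it\cite{Ber87}, is
\begin{align}
S=\int\Big[&{\cal L}_{\rm W}-\varphi(B)n+\lambda\big((nu^\mu)_{;\mu}-\Phi\big)\nonumber\\
&+\lambda_0(u_\mu u^\mu-1)+\lambda_2X_{,\mu}u^\mu\Big]\sqrt{-g}\,d^4x,
\label{action}\\
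{\cal L}_{\rm W}={}&\alpha_1R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}+\alpha_2R_{\mu\nu}R^{\mu\nu}+\alpha_3R^2+\alpha_4F_{\mu\nu}F^{\mu\nu}.
\end{align}
Here $B=A_\mu u^\mu$, and $X$ labels the trajectories. The creation law $\Phi$ has the same form as ${\cal L}_{\rm W}$, with other coefficients $\alpha_i^{\rm c}$. The coupling $\varphi$ is smooth on an open interval containing $0$, and $\varphi(0)>0$. Derivatives in $B$ are shown by subscripts. We put
\begin{equation}
Q=\varphi_B,\quad M=\varphi-B\varphi_B,\quad w=\frac{BQ}{M}.
\end{equation}
The dust contributes $Qnu^\mu$ to the Weyl current and $Mnu^\mu u^\nu$ to the energy-momentum tensor\cite{BD2}. So $Q$ is the Weyl charge of a particle and $M$ is its mass.

Let us vary the action along (\ref{conf}), with $\epsilon=\delta\log\Omega$. The terms with ${\cal L}_{\rm W}$ and $\lambda$ are invariant, and the last two terms vary by multiples of the constraints. Since $\delta B=-\epsilon B+2u^\mu\epsilon_{,\mu}$,
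\begin{equation}
\delta\big(\varphi n\sqrt{-g}\big)=n\big(M\epsilon+2Qu^\mu\epsilon_{,\mu}\big)\sqrt{-g}.
\end{equation}
Hence every solution, with or without symmetry, obeys $2(Qnu^\mu)_{;\mu}=Mn$, that is,
\begin{equation}
2Q\Phi+2n\varphi_{BB}\,u^\mu B_{,\mu}=Mn.
\label{self}
\end{equation}
This is the self-consistency condition of Ref.~\refcite{BD1}. The dust term is not invariant, so (\ref{conf}) does not map solutions to solutions. Equation (\ref{self}) is the field equation for the conformal factor, and imposing $A_\mu=0$ removes its second term.

\section{Weyl cosmology. Field equations without the special gauge.}

Let all fields be homogeneous and isotropic,
\begin{equation}
ds^2=a^2(\eta)(d\eta^2-dl_k^2),\quad A_\mu dx^\mu=aB\,d\eta,\quad k=0,\pm1.
\end{equation}
A prime denotes $d/d\eta$, the proper time is $dt=a\,d\eta$, and $H=a'/a^2$. The quantities
\begin{equation}
b=\frac{a'}{a}-\frac{aB}{2},\quad K=b^2+k,\quad r=b'+K,\quad {\cal N}=na^3
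\label{bdef}
\end{equation}
are conformal invariant. The invariant curvature densities may be evaluated for $\hat A_\mu=0$, where the geometry is Riemannian and $\hat a'/\hat a=b$. This gives $a^2R=-6r$ and
\[
a^4R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}=12(b'^2+K^2),\quad a^4R_{\mu\nu}R^{\mu\nu}=12(b'^2+b'K+K^2).
\]
Since $Kb'$ is a total derivative, $a^4{\cal L}_{\rm W}$ is equivalent to $\kappa r^2$, with $\kappa=12(\alpha_1+\alpha_2+3\alpha_3)$. The creation law becomes
\begin{gather}
\Psi\equiv a^4\Phi=\sigma r^2+\tau K(r-K),\\
\sigma=12(\alpha^{\rm c}_1+\alpha^{\rm c}_2+3\alpha^{\rm c}_3),\quad \tau=-12(2\alpha^{\rm c}_1+\alpha^{\rm c}_2).\nonumber
\end{gather}
We take $\lambda_2=0$ and a comoving label $X$. The equation for $u^0$ then only determines $\lambda_0$. The other Euler--Lagrange expressions inherit the symmetry, so they are fixed by the symmetric variations, including that of the lapse. The reduced Lagrangian is
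\begin{equation}
L=\kappa r^2-{\cal N}a\,\varphi\Big(\frac{2a'}{a^2}-\frac{2b}{a}\Big)+\lambda({\cal N}'-\Psi).
\end{equation}
Put $f=\kappa-\sigma\lambda$ and $\mu=aM$. Varying $\lambda$, ${\cal N}$, $a$ and $b$, we get
\begin{gather}
{\cal N}'=\Psi,\quad \lambda'=-a\varphi=-\mu(1+w),\quad 2({\cal N}Q)'={\cal N}\mu,
\label{e1}\\
(fr)'=2bfr+{\cal N}Q+\tfrac12\tau\lambda'K.
\label{e2}
\end{gather}
The lapse equation says that the energy of $L$ vanishes,
\begin{equation}
E\equiv fr(r-2K)+{\cal N}(\mu-2Qb)=0.
\label{e3}
\end{equation}
For $B=0$ and $\Phi=0$, Eqs.~(\ref{e2}) and (\ref{e3}) reproduce the vector and $00$ equations of Ref.~\refcite{BD1}, with $\kappa=36\gamma$. From $M'=-BQ'$, (\ref{bdef}) and (\ref{e1}) we also find
\begin{equation}
\mu'=\mu\Big(b+\frac{w\Psi}{\cal N}\Big).
\label{e4}
\end{equation}
By (\ref{e1}) and (\ref{e4}), $E'$ equals $2b'$ times the difference of the two sides of (\ref{e2}). So the constraint (\ref{e3}) propagates, and it implies (\ref{e2}) wherever $b'\ne0$.

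Where $\varphi_{BB}\neq0$ and $M>0$, the quantities $B$, $M$, $w$ are smooth functions of $Q$. Then (\ref{e1}), (\ref{e2}), (\ref{e4}) and $b'=r-K$ form a regular first-order system for $(b,fr,\lambda,{\cal N},Q,\mu)$ in the region $f\ne0$, ${\cal N}>0$, $\mu>0$. Conversely, take any solution of this system with $E=0$ and put $a=\mu/M$. Then (\ref{e4}) returns the first relation in (\ref{bdef}), and all the field equations hold.

The action contains the term $fR^2/36$. Its derivative with respect to $-R$ plays the role of $1/(16\pi G)$, so we define
\begin{equation}
G_{\rm eff}=\frac{3a^2}{16\pi fr}.
\end{equation}

\section{Dust matter. Inevitability of creation. Birth from the vacuum.}

If $\varphi$ is affine, (\ref{self}) reads
\begin{equation}
2\varphi_B(0)\,\Phi=\varphi(0)\,n.
\label{affine}
\end{equation}
Thus $\Phi=0$ forces $n=0$ in any space-time.

Now let $\varphi$ be non-affine, $\Phi=0$ and $\kappa\ne0$. On the largest interval about $0$ where $\varphi_{BB}=0$ (possibly a single point), $M=\varphi(0)>0$. Hence there is a nearby value $B_1$ with $\varphi_{BB}\neq0$ and $M>0$. The number ${\cal N}$ is constant, and the system is
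\begin{equation}
b'=r-K,\quad \kappa(r'-2br)={\cal N}Q,\quad Q'=\frac\mu2,\quad \mu'=b\mu.
\label{cons}
\end{equation}
Take initially $Q=\varphi_B(B_1)$ and any $b$ with $K>0$. Take $r=K$ if $\kappa>0$, and $r=3K$ if $\kappa<0$. For small ${\cal N}>0$ the constraint (\ref{e3}) then gives $\mu>0$, and the local existence theorem gives a solution. We have obtained the following criterion.

{\it Let $\kappa\neq0$. If $\varphi$ is affine, dust with a conserved particle number exists in no space-time. If $\varphi$ is not affine, it exists, with positive mass, in cosmologies with any $k$.}

In these solutions the charge $Q$ grows, and so $B$ changes along the trajectories. The special gauge freezes $Q$ at $\varphi_B(0)$, which is why they were missed. The last equation in (\ref{cons}) is the Weyl transport of the mass, as in the world-line action of Condeescu and Micu\cite{CM}.

Let us turn to a universe that is empty at $\eta_0$ and then produces dust, so that ${\cal N}>0$ and $\Psi\ge0$ just after $\eta_0$. Suppose that $a$ and $B$ are continuous at $\eta_0$. Since ${\cal N}$ does not decrease, (\ref{e1}) gives
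\begin{equation}
|Q|=\frac1{2{\cal N}}\Big|\int_{\eta_0}^\eta{\cal N}\mu\,d\eta\Big|\le\frac{\eta-\eta_0}{2}\sup|\mu|\ \to\ 0 .
\end{equation}
So $B(\eta_0)$ is a critical point of $\varphi$. For $B\equiv0$ we would have $Q\equiv0$, and then (\ref{e1}) gives ${\cal N}\equiv0$. Therefore the onset of dust production suggested in Ref.~\refcite{BD2} cannot occur in the special gauge.

Conversely, let $B_0$ be a critical point with $\varphi_{BB}(B_0)\ne0$ and $\varphi(B_0)>0$, and let $4\sigma+\tau>0$. Choose any $\mu>0$, $b$ and $\lambda$ with $K\neq0$, $f\ne0$, and put ${\cal N}=Q=0$, $r=2K$. Then $E=0$ and $\Psi=\Psi_0=(4\sigma+\tau)K^2>0$.

Multiply the right-hand sides of the first-order system by ${\cal N}$. The new vector field is smooth at the chosen point, and it vanishes whenever ${\cal N}=Q=0$, because $w=0$ at $Q=0$. Its ${\cal N}$ and $Q$ components are ${\cal N}\Psi$ and ${\cal N}\mu/2-Q\Psi$. So its eigenvalues are $\Psi_0$, $-\Psi_0$ and four zeros, and the first eigenvector has a nonzero ${\cal N}$ component.

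By the unstable manifold theorem\cite{Kelley}, a smooth invariant curve is tangent to this eigenvector. Along it all the variables are smooth functions of ${\cal N}\ge0$, and $d\eta=d{\cal N}/\Psi$. The conserved quantity $E$ vanishes on the curve, so it is a solution. This proves the second result.

{\it An empty universe can begin to produce dust regularly only at a critical point of $\varphi$. If $4\sigma+\tau>0$, such universes exist for any $k$ at every nondegenerate critical point where $\varphi>0$.}

\section{Particle creation with back reaction. Steady state.}
\label{local}

Let $\sigma>0$, $4\sigma+\tau>0$, $Q_*\equiv\varphi_B(0)>0$ and $\varphi_{BB}(0)\neq0$. For $b>0$ and $b'>0$ introduce the time $d\ell=b\,d\eta$ and the variables
\begin{equation}
v=\frac1f,\quad\theta=\frac{k}{b^2},\quad\nu=\frac{\cal N}{b^3},\quad\zeta=\frac\mu b,\quad x=\frac{b'}{b^2},\quad p=\frac{\Psi}{b^4}.
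\end{equation}
The constraint and the creation law give
\[
x=\sqrt{(1+\theta)^2-v\nu(\zeta-2Q)},\quad p=\sigma(1+\theta+x)^2+\tau(1+\theta)x .
\]
The field equations are equivalent to
\begin{gather}
\theta_\ell=-2x\theta,\quad \nu_\ell=p-3x\nu,\quad Q_\ell=\frac\zeta2-\frac{Qp}{\nu},\nonumber\\
\zeta_\ell=\zeta\Big(1-x+\frac{wp}{\nu}\Big),\quad v_\ell=-\sigma v^2\zeta(1+w).
\end{gather}
This system is smooth near its fixed point
\begin{equation}
v=\theta=0,\quad x=1,\quad \nu=\frac{4\sigma+\tau}{3},\quad Q=Q_*,\quad\zeta=6Q_* .
\label{fixed}
\end{equation}
At this point $B=w=0$ and $dw/dQ=Q_*/(\varphi(0)\varphi_{BB}(0))$. The Jacobian in $(\theta,\nu,Q,\zeta)$ is block triangular. Its eigenvalues are $-2$, $-3$ and the roots $\Lambda$ of
\begin{equation}
\Lambda^2+3\Lambda-\frac{9Q_*^2}{\varphi(0)\varphi_{BB}(0)}=0 .
\end{equation}
For $\varphi_{BB}(0)>0$ one root is positive. For $\varphi_{BB}(0)<0$ all four eigenvalues have negative real parts. There is then a positive definite quadratic form ${\cal W}$ in the deviations of $(\theta,\nu,Q,\zeta)$ such that, near (\ref{fixed}),
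\[
{\cal W}_\ell\le-c{\cal W}+Cv^2,\quad v_\ell\le-cv^2 .
\]
Here and below, $c$ and $C$ denote positive constants. So a solution that starts close to (\ref{fixed}) with $v>0$ stays close to it and converges to it.

To interpret this limit we use
\begin{gather*}
\frac ba=\frac M\zeta,\quad H=\frac ba+\frac B2,\quad dt=\frac{\zeta}{M}\,d\ell,\quad n=\nu\frac{b^3}{a^3},\\
\frac r{a^2}=(1+\theta+x)\frac{b^2}{a^2},\quad\frac{df}{dt}=\sigma\varphi(B).
\end{gather*}
They show that the proper time is unbounded and that, as $t\to\infty$,
\begin{gather}
B\to0,\quad H\to H_*=\frac{\varphi(0)}{6\varphi_B(0)},\quad n\to\frac{4\sigma+\tau}{3}H_*^3,\nonumber\\
t\,G_{\rm eff}\to\frac{3}{32\pi\sigma\varphi(0)H_*^2}.
\label{steady}
\end{gather}

{\it For $\sigma>0$, $4\sigma+\tau>0$, $\varphi_B(0)>0$ and $\varphi_{BB}(0)<0$, the steady state (\ref{steady}) attracts an open set of cosmologies for each $k=0,\pm1$.}

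\section{Global evolution. Concave and affine couplings.}

We now drop the assumption that the initial data are close to (\ref{fixed}). Let
\begin{equation}
k\le0,\quad\sigma>0,\quad-4\sigma<\tau\le0 .
\label{laws}
\end{equation}
The last two conditions single out exactly those laws for which $\Psi>0$ whenever $R\neq0$. We consider two classes of couplings, both with $Q_*=\varphi_B(0)>0$.

\begin{itemize}
\item {\it Concave.} Here $\varphi_{BB}<0$, the derivative $\varphi_B$ takes all values in $[0,\infty)$, and $W=\sup_{Q\ge0}|w|$ is finite. If $\tau\neq0$, we also require $\varphi>0$.
\item {\it Affine.} Here $\varphi=\varphi(0)+Q_*B$ for all real $B$, and $\tau=0$.
\end{itemize}

For $\tau=0$ the first class contains every polynomial with $\varphi(0)>0$, $\varphi_B(0)>0$ and $\varphi_{BB}<0$. An example valid for all the laws (\ref{laws}) is
\begin{equation}
\varphi=\sqrt{1-(B-B_0)^2},\quad M=\sqrt{1+Q^2}-B_0Q,\quad 0<B_0<1 .
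\label{example}
\end{equation}
Initially we require only the constraint (\ref{e3}) and the signs
\begin{equation}
f,\ r,\ b,\ K,\ {\cal N}>0,\quad Q\ge0 .
\label{data}
\end{equation}
That is, $G_{\rm eff}>0$, the scalar curvature has the de Sitter sign, the universe expands, and the charge is not negative. The condition $K>0$ is automatic for $k=0$.

\subsection{Equations in the Einstein variables}

Put $P=fr$, and let a dot denote $d/dT$, where $dT=\sqrt P\,d\eta$. This is the familiar passage to the Einstein frame of the Weyl gravity\cite{Gh}, used here only as a change of variables. Define
\begin{gather*}
V=\frac1f,\quad y=\frac KP,\quad\beta=\frac b{\sqrt P},\quad m=\frac\mu{\sqrt P},\quad\tilde n=\frac{\cal N}{P^{3/2}},\quad j=Q\tilde n,\\
h=\beta+\frac j2,\quad\psi=\sigma V^2+\tau y(V-y),\quad\Gamma=\frac\psi{\tilde n},\quad\omega=-\frac\tau4\,ym(1+w).
\end{gather*}
Equations (\ref{e1})--(\ref{e4}) and $b'=r-K$ become
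\begin{gather}
2h^2=V+U,\quad U\equiv\tilde nm+\frac{j^2}2-\frac{2k}P,
\label{F}\\
\dot P=2(h+\omega)P,\quad \dot V=-\sigma V^2m(1+w),
\label{PV}\\
\dot{\tilde n}=\psi-3(h+\omega)\tilde n,\quad \frac{dj}{dT}=\frac{\tilde nm}2-3(h+\omega)j,
\label{nj}\\
\dot Q=\frac m2-Q\Gamma,\quad\frac{\dot m}m=w\Gamma-\frac j2-\omega,
\label{Qm}\\
\dot y=2\beta(V-y)-2(h+\omega)y,
\label{y}\\
\dot h=\frac kP-\frac34(\tilde nm+j^2)-\omega(h+j).
\label{h}
\end{gather}
The last equation follows from $\dot\beta=V-y-\beta(h+\omega)$, $y=\beta^2+k/P$, (\ref{F}) and (\ref{nj}).

Let $[0,T_{\max})$ be the maximal interval on which the solution exists with $f,P,{\cal N},\mu>0$. The signs (\ref{data}) persist on it. Indeed, ${\cal N}Q$ increases. For $k=0$ we have $b'=r>0$ at $b=0$, and for $k=-1$ we have $K'=2br>0$ at $K=0$, $b=1$.

Since $1+w=\varphi/M$, our assumptions give $\omega\ge0$. Therefore $h$ is positive and non-increasing, as in Wald's no-hair argument\cite{Wald}, and
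\begin{equation}
0<\beta\le h,\quad 0<y\le h^2,\quad 0\le j\le2h,\quad V+\tilde nm\le2h^2 .
\label{bounds}
\end{equation}
Also $\psi\ge cV^2$. For $\tau<0$ the quadratic form $\psi$ is positive definite, so $\psi\ge c(V+y)^2$.

We treat the concave couplings first. For them $M=\max_B(\varphi-BQ)\ge\varphi(0)$, and $B$ is a decreasing function of $Q$ that vanishes at $Q_*$. Hence, for $Q>0$, the function $w$ has the sign of $Q_*-Q$, and
\begin{equation}
|w|\le CQ,\quad w\ge cQ\ \ (Q\le Q_*/2),\quad w\le-c\ \ (Q\ge2Q_*).
\label{w}
\end{equation}
The last bound holds because $\varphi(B)<\varphi(0)$ for $B<0$, so that $-w\ge|B|Q/(\varphi(0)+|B|Q)$.

\subsection{Decay of $h$}

Suppose that $h\to h_\infty>0$ as $T\to T_{\max}$. By (\ref{h}), $\tilde nm$ and $\omega$ are integrable. Then (\ref{nj}) gives $c\,e^{-3h(0)T}\le\tilde n\le C(1+T)$, and (\ref{bounds}) gives $m,Q,\Gamma\le C/\tilde n$. So $\log m$, $\log P$ and $1/V$ have bounded derivatives on bounded intervals. The solution cannot leave compact subsets of the regular region in finite time, and $T_{\max}=\infty$.

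By (\ref{nj}), $j$ is integrable and tends to zero. Also $k/P\to0$. Hence (\ref{F}) gives $\int_T^{T+1}V\,dT\to2h_\infty^2$, and for large $T$ the Cauchy--Schwarz inequality yields
\[
\tilde n(T+1)\ge c\int_T^{T+1}V^2\,dT\ge c .
\]
Consequently $\Gamma$ is bounded, while $m$ and $Q=j/\tilde n$ are integrable. By (\ref{Qm}) and (\ref{w}), $\log m$ has a finite limit, which contradicts the integrability of $m$. Thus $h\to0$ as $T\to T_{\max}$.

\subsection{Bound on the mass}

We shall use the following observation twice. Let $Y$ be a positive function and $D\geq0$ a constant. Suppose that, wherever $Y\ge Y_1$, one has $\dot Y\le0$ for $Q\ge Q_1$ and $\dot Y\le D\dot Q$ for $Q<Q_1$. Then $Y+D\max(Q_1-Q,0)$ does not increase while $Y\ge Y_1$. So for $T\ge T_0$,
\begin{equation}
Y\le\max\big(Y(T_0),Y_1\big)+DQ_1 .
\label{barrier}
\end{equation}

Let $\bar m$ and $\bar\Gamma$ be the maxima of $m$ and $\Gamma$ on an interval $[T_0,T_1]$. For $Q\ge Q_*$ we have $\dot m\le0$. For $Q<Q_*$ and $m\ge4Q_*\bar\Gamma$ we have $\dot Q\ge m/4$, and so $\dot m\le4W\bar\Gamma\dot Q$. By (\ref{barrier}),
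\begin{equation}
\bar m\le m(T_0)+4Q_*(1+W)\bar\Gamma .
\label{mbar}
\end{equation}
On the other hand, $\omega$ and $|\dot V|/V$ are at most $Ch^2m$, and $|\dot y|\le C(h+\omega)(V+y)$. The lower bounds on $\psi$ give $|\dot\psi|/\psi\le C(h+h^2m)$. Therefore
\begin{equation}
\frac{\dot\Gamma}\Gamma=\frac{\dot\psi}\psi+3(h+\omega)-\Gamma\le C(h+h^2m)-\Gamma,
\label{Gamma}
\end{equation}
and $\bar\Gamma\le\Gamma(T_0)+Ch(0)+Ch(T_0)^2\bar m$, with $C$ independent of $T_0$ and $T_1$.

Choose $T_0$ so that $h(T_0)$ is small, and insert this in (\ref{mbar}). We find that $m$ is bounded on $[0,T_{\max})$. Then (\ref{PV}) gives $2h^2\ge V\ge c/(1+T)$. Since $h\to0$, it follows that $T_{\max}=\infty$. Moreover $N=\int h\,dT\to\infty$, and
\begin{equation}
\frac{\dot V}{hV}\to0,\quad\frac\omega h\to0 .
\label{slow}
\end{equation}

\subsection{Domination of $V$}
\label{dom}

By (\ref{F}) and (\ref{h}), $\dot U=4h\dot h-\dot V\le-2hU+|\dot V|$. In the time $N$ this gives
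\[
(U/V)_N\le\big(-2+o(1)\big)\,U/V+o(1),
\]
so $U/V\to0$. Hence
\begin{equation}
\frac V{h^2}\to2,\quad\frac jh\to0,\quad\frac\beta h\to1,\quad\frac y{h^2}\to1,\quad\frac\psi{h^4}\to4\sigma+\tau .
\label{ratios}
\end{equation}
Equations (\ref{y}) and (\ref{h}) now show that $\dot y/h^3\to0$ and $\dot h/h^2\to0$. Thus $\dot\psi/(h\psi)\to0$. By the equality in (\ref{Gamma}), the ratio $z=\Gamma/h$ obeys $(1/z)_N=1-(3+o(1))/z$, and so $z\to3$.

\subsection{Relaxation of the charge}

Put $\xi=m/(3\sqrt{2V})$, so that $m/h=(6+o(1))\xi$. From (\ref{PV}) and (\ref{Qm}),
\begin{align}
Q_N&=\big(3+o(1)\big)\xi-\big(3+o(1)\big)Q,
\label{QN}\\
\frac{\xi_N}\xi&=zw-\frac j{2h}+\frac{m(1+w)}{4h}(2\sigma V+\tau y)=3w+o(1).
\label{xiN}
\end{align}
For large $N$ we have $2\xi-4Q\le Q_N\le4\xi-2Q$ and $|\xi_N|\le C\xi$. By (\ref{w}), $\xi_N\le0$ for $Q\ge2Q_*$.

We also have $\xi_N\ge0$ for $Q\le Q_*/2$ and large $N$. Indeed, there $zw\ge cQ$, whereas $j/h=Q\psi/(zh^2)=O(h^2)Q$. The remaining term in (\ref{xiN}) is positive, because $(2\sigma V+\tau y)/h^2\to4\sigma+\tau>0$.

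For $\xi\ge8Q_*$ and $Q<2Q_*$ we have $Q_N\ge\xi$. So (\ref{barrier}), with $Y=\xi$, bounds $\xi$ from above. Then $Q_N\le4\xi-2Q$ bounds $Q$.

For $\xi\le Q_*/8$ and $Q>Q_*/2$ we have $Q_N\le-Q_*/2$. Hence, for a large constant $D$, the function $\log\xi-D\max(Q-Q_*/2,0)$ does not decrease while $\xi\le Q_*/8$. This bounds $\xi$ away from zero, and $Q_N\ge2\xi-4Q$ does the same for $Q$.

Thus $(Q,\xi)$ eventually stays in a compact subset of the open quadrant. By the Arzel\`a--Ascoli theorem, any sequence of late time translates of it has a subsequence converging to a solution of
\begin{equation}
Q_N=3(\xi-Q),\quad\xi_N=3\xi\,w(Q).
\end{equation}
This solution is defined for all real $N$ and lies in the same compact set. For it,
\begin{equation}
{\cal E}=\xi-Q_*\log\xi-\int_{Q_*}^Qw\,dQ,\quad{\cal E}_N=3w(Q)(Q-Q_*)\le0 .
\end{equation}
The only invariant set on which ${\cal E}_N=0$ is the point $(Q_*,Q_*)$. By LaSalle's invariance principle\cite{LaSalle}, applied in both directions of time, the solution tends to this point as $N\to\pm\infty$. So ${\cal E}$ is constant along it, and the solution is this point.

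We conclude that $Q\to Q_*$, $B\to0$ and $m/h\to6Q_*$.

\subsection{Affine coupling and the final result}

For the affine coupling $Q=Q_*$ and $\omega=0$, and (\ref{Qm}) gives $m=2Q_*\Gamma$. Hence $\tilde nm=2\chi V^2$, where $\chi=\sigma Q_*$. Equating $\dot m/m$ with $\dot\Gamma/\Gamma$, we get
\begin{equation}
\Gamma(1+w)=3h+\frac j2+\frac{2\dot V}V .
\label{waff}
\end{equation}
Then (\ref{PV}) and (\ref{nj}) become the regular system
\begin{equation}
\frac d{dT}\frac1V=\frac{\chi(6h+j)}{1+4\chi V},\quad\frac{dj}{dT}=\chi V^2-3hj,\quad\dot P=2hP,
\end{equation}
with $h$ given by (\ref{F}).

By (\ref{bounds}), $ch\le d(1/V)/dT\le Ch$. So the solution exists for all $T$, and $2h^2\ge V\ge c/(1+T)$. Hence $N\to\infty$, $V\to0$, and (\ref{slow}) holds. Section~\ref{dom} applies without change and gives $z\to3$, that is, $m/h\to6Q_*$. Finally, (\ref{waff}) gives $w\to0$, so $B\to0$.

For both classes of couplings, (\ref{ratios}) now shows that $v=V$, $\theta=(y-\beta^2)/\beta^2$, $x=(V-y)/\beta^2$, $\nu=\psi/(zh\beta^3)$ and $\zeta=m/\beta$ tend to the values (\ref{fixed}). Also $\ell=\int\beta\,dT\to\infty$. The passage to (\ref{steady}) in Sec.~\ref{local} did not use $\varphi_{BB}\ne0$. This proves the main result.

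{\it Let the spatial curvature and the creation law satisfy (\ref{laws}), and let the coupling belong to the concave or the affine class. Then every solution whose initial data have the signs (\ref{data}) exists for all later proper time and tends to the steady state (\ref{steady}).}

A coupling in the concave class has exactly one critical point. The universes born empty there with $k\le0$ and $f,b,K>0$ satisfy (\ref{data}) immediately after birth. Their history is therefore regular from the vacuum to the steady state.

The same equations show that conserved dust can also last forever. Take $\sigma=\tau=0$, $\kappa>0$, $k\le0$, the coupling (\ref{example}) and the data (\ref{data}). Then $V$ is constant, $\tilde n$ decays exponentially, $m$ decreases, and $j$ is integrable. So $m$ has a positive limit and $Q\to\infty$. Since $dt=2\,dQ/M$ and $M\le1+Q$, the proper time is unbounded.

\section{Conclusions and discussions}

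We studied dust in the Weyl gravity without fixing the conformal factor by hand. Creation is forced precisely when the coupling to the Weyl vector is affine, and then its rate (\ref{affine}) is prescribed in every space-time. For other couplings the self-consistency condition can be met by a growing Weyl charge.

When dust is created, the universe in the classes described above tends to a steady state of the kind proposed by Bondi, Gold and Hoyle\cite{BG,Hoyle}. The effective gravitational constant follows Dirac's law\cite{Dirac} $G\propto1/t$. Neither property is postulated here. The final Hubble rate depends only on $\varphi(0)/\varphi_B(0)$, and not on the gravitational constants $\alpha_i$, the creation law or the initial data. The condition $B=0$ of the earlier papers is recovered, but only as a late-time limit.

For closed universes, and for $\tau>0$, we proved only local attraction. The global evolution remains open for convex couplings, for negative initial charge, and for the affine coupling with $\tau\ne0$. All our statements on attraction concern homogeneous and isotropic solutions. In the affine case the dust and $V$ together have the pressure $-V$ and the energy density $V+2\chi V^2$. The pressure thus decreases as the density grows, which suggests a short-wave instability. We have not analyzed inhomogeneous perturbations, and this should be done before any comparison with observations.

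\end{document}
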